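# The Stability of the Solution to Inverse Interpolation Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of two Banach couples consists of interpolation spaces for the other, with constants $a$ and $b$ for the operators of rank one. We prove that the corresponding norms are proportional up to a factor $ab$, $a^2b^2$, or $ab\min\{a,b\}$, according as the couples are non-embedded, properly embedded, or formed by equivalent norms. Each bound is attained for all $a,b\ge1$, even if all operators are admitted. The uniqueness theorems of L. V. Veselova and O. E. Tikhonov follow as special cases. Two related inverse problems are also treated.

*Keywords:* Banach couple, interpolation constant, operator of rank one. *MSC:* 46B70.

## Introduction

The main result of this paper gives the optimal quantitative answer to the question, going back to N. Aronszajn and E. Gagliardo [1], of how precisely a Banach couple can be recovered from its interpolation spaces. Confirming a conjecture of Yu. A. Brudnyĭ and N. Ya. Kruglyak [2, Conjecture 2.2.32], Tikhonov and Veselova [7] showed that these spaces determine the couple up to equivalence of norms. They also showed that the exact interpolation spaces determine it up to proportionality of norms, and that operators of rank one suffice in both statements [9, Theorems 2.8 and 3.7]. See [8] for an earlier special case, [10] for a later note on classes of operators, and [3] for other uses of rank one interpolation.

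These theorems give no estimate of the norms once an interpolation constant exceeds $1$, and we know of no such estimate in the literature. We find the best possible one for every value of the constants. In particular, if both constants equal $C$, then the largest possible distortion is exactly $C^2$ for non-embedded couples, $C^3$ for couples of equivalent norms, and $C^4$ for properly embedded couples. The proof does not use the uniqueness theorems. It does borrow from [9, Lemmas 2.5, 3.1, and 3.4] the idea of testing the interpolation inequality on rank one operators built from extremal vectors and functionals.

The estimates are proved in Section 2 and their sharpness in Section 3. In Section 4 we show that a couple with nonzero intersection is determined by its operator algebra regarded as an abstract algebra. There we also solve, for non-regular couples, the problem on invariant spaces posed in [9, Concluding Remark 3].

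## 1. Notation and Preliminaries

We mostly keep the notation of [9]. For general background, see [2] or [5]. The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$.

Let a nonzero Banach space $E$ be continuously embedded into a Banach space $F$. For $\varphi\in F^*$, let $\|\varphi\|^E$ be the norm of $\varphi|_E$ in $E^*$. Since an operator and its adjoint have the same norm, the embedding constant satisfies
$$
\alpha(F,E):=\sup_{u\in E\setminus\{0\}}\frac{\|u\|_F}{\|u\|_E}
=\sup_{\varphi\in F^*\setminus\{0\}}\frac{\|\varphi\|^E}{\|\varphi\|^F}.\tag{1}
$$
We write $E\simeq F$ if $E$ and $F$ are the same linear space with equivalent norms. In this case their *distortion* is
$$
d(E,F)=\alpha(E,F)\,\alpha(F,E).
$$
We put $d(\{0\},\{0\})=1$, and $d(E,F)=\infty$ if $E\not\simeq F$. Thus $d(E,F)\le c$ means that $r\|\cdot\|_F\le\|\cdot\|_E\le cr\|\cdot\|_F$ for some $r>0$. It implies $\|T\|_{E\to E}\le c\|T\|_{F\to F}$ for every operator $T$. For two Banach couples $(X,Y)$ and $(V,W)$, put
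$$
D=\min\bigl\{\max\{d(X,V),d(Y,W)\},\ \max\{d(X,W),d(Y,V)\}\bigr\}.
$$
We write $(X,Y)\simeq(V,W)$ if $D<\infty$, and $(X,Y)\cong(V,W)$ if $D=1$.

Throughout, $\Delta=X\cap Y$ and $\Sigma=X+Y$, with the usual norms. We use two standard facts [5, Ch. I, §3]:

a) $\|\varphi\|^\Sigma=\max\{\|\varphi\|^X,\|\varphi\|^Y\}$ for $\varphi\in\Sigma^*$;

b) $\Delta$ is dense in $X$ exactly when $Y$ is dense in $\Sigma$.

The couple is *regular* if $\Delta$ is dense in both spaces. It is *embedded* if one space contains the other, and *properly embedded* if in addition $X\not\simeq Y$. We write $(X,Y)\sim(V,W)$ if $V\cap W\simeq\Delta$ and $V+W\simeq\Sigma$.

**Lemma 1.1** (cf. [9, Lemma 1.1]). *If $Y\not\simeq\Sigma$, then there are $\varphi_n\in\Sigma^*$ with $\|\varphi_n\|^\Sigma=\|\varphi_n\|^X=1$ and $\|\varphi_n\|^Y\to0$.*

*Proof.* The embedding $Y\to\Sigma$ is not onto, so its adjoint is not bounded below. Now use a). ∎

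Let $L((X,Y))$ be the algebra of linear operators on $\Sigma$ that act boundedly on $X$ and on $Y$, normed by $\max\{\|T\|_{X\to X},\|T\|_{Y\to Y}\}$. A Banach space $Z$ with continuous embeddings $\Delta\subset Z\subset\Sigma$ is *intermediate*. It belongs to $\operatorname{Int}(X,Y)$ if, for some $C$,
$$
\|T\|_{Z\to Z}\le C\|T\|_{L((X,Y))}\qquad\text{for all }T\in L((X,Y)),
$$
and to $\operatorname{Int}_1(X,Y)$ if one can take $C=1$. Admitting only operators of rank one gives the collections $\text{R1-Int}(X,Y)$ and $\text{R1-Int}_1(X,Y)$.

**Definition.** Let $a,b\ge1$. The couples $(X,Y)$ and $(V,W)$ satisfy *condition $L(a,b)$* if $(X,Y)\sim(V,W)$ and
$$
\|T\|_{L((V,W))}\le a\|T\|_{L((X,Y))},\qquad
\|T\|_{L((X,Y))}\le b\|T\|_{L((V,W))}
$$
for every bounded operator $T$ on $\Sigma$. Here a norm is infinite if $T$ is not in the corresponding algebra. The couples satisfy *condition $R(a,b)$* if the inequalities are required only for $T$ of rank one.

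These conditions are unaffected by multiplying any of the four norms by a positive number, or by interchanging the spaces within a couple. Interchanging the couples interchanges $a$ and $b$.

Write $\varphi\otimes u$ for the operator $\varphi(\cdot)u$. With the conventions $\|u\|_Z=\infty$ for $u\notin Z$ and $0\cdot\infty=0$, its norm on $Z$ is $\|\varphi\|^Z\|u\|_Z$. Hence $R(a,b)$ gives, for all $\varphi\in\Sigma^*$ and $u\in\Sigma$,
$$
\max_{Z=V,W}\|\varphi\|^Z\|u\|_Z\ \le\ a\max_{Z=X,Y}\|\varphi\|^Z\|u\|_Z\ \le\ ab\max_{Z=V,W}\|\varphi\|^Z\|u\|_Z.\tag{2}
$$

## 2. The Stability of the Solution to the Inverse Problem of Interpolation

In Lemma 2.1 and Propositions 2.2–2.4, the couples $(X,Y)$ and $(V,W)$ are assumed to satisfy $R(a,b)$.

**Lemma 2.1.** *Let $Y\not\simeq\Sigma$. Then, after interchanging $V$ and $W$ if necessary, $d(X,V)\le ab$. If $Y$ is not dense in $\Sigma$, then, with this labelling, neither is $W$.*

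*Proof.* a) Suppose that $Y$ is not dense in $\Sigma$. Take $\varphi\in\Sigma^*$ with $\varphi|_Y=0$ and $\|\varphi\|^X=1$. Put $r=\|\varphi\|^V$ and $s=\|\varphi\|^W$. These numbers are not both zero, and (2) becomes
$$
\max\{r\|u\|_V,s\|u\|_W\}\le a\|u\|_X\le ab\max\{r\|u\|_V,s\|u\|_W\}\tag{3}
$$
for all $u\in\Sigma$. If both numbers were positive, we would have $X\subset V\cap W=\Delta$, and so $Y\simeq\Sigma$. Thus we may assume that $r>0=s$. Then (3) gives $d(X,V)\le ab$, and $W\subset\ker\varphi$.

b) Suppose that $Y$ is dense in $\Sigma$, so that $\Delta$ is dense in $X$. Take $\varphi_n$ from Lemma 1.1. Passing to a subsequence, let $\|\varphi_n\|^V\to r$ and $\|\varphi_n\|^W\to s$. Since $V+W\simeq\Sigma$, these limits are finite and not both zero. Passing to the limit in (2) gives (3) for $u\in\Delta$.

If $r,s>0$, then $\Delta$ is closed in $X$ by (3). Hence $X\simeq\Delta$ and $Y\simeq\Sigma$, which is excluded. So again we may assume that $r>0=s$. The norms of $X$ and $V$ are then equivalent on $\Delta$. As both spaces are continuously embedded into $\Sigma$, it follows that $X$ is the closure of $\Delta$ in $V$, and that (3) holds on $X$.

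It remains to show that $\Delta$ is dense in $V$. If not, then $W$ is not dense in $\Sigma$. By part a) with the couples interchanged, one of $X,Y$ coincides with $V$ and the other is not dense in $\Sigma$. Since $Y$ is dense, we get $Y\simeq V\supset X$, again a contradiction. ∎

**Proposition 2.2.** *If $(X,Y)$ is non-embedded, then $D\le ab$.*

*Proof.* By Lemma 2.1, each of $X,Y$ has distortion at most $ab$ from one of $V,W$. It cannot be the same one for both, because $X\not\simeq Y$. ∎

**Proposition 2.3.** *Let $Y\subset X$ and $Y\not\simeq X$. Then, after interchanging $V$ and $W$ if necessary,*
$$
d(X,V)\le ab,\qquad d(Y,W)\le ab\,d(X,V)\le a^2b^2.
$$

*Proof.* Lemma 2.1 gives the first inequality. Thus $V\simeq\Sigma$, and so $W\simeq V\cap W\simeq Y$. We may suppose that $Y\ne\{0\}$ and rescale $Y$ and $W$ so that $\alpha(X,Y)=\alpha(V,W)=1$. Then $\|u\|_V\le\|u\|_W$ and $\|\varphi\|^W\le\|\varphi\|^V$. For $u\in Y$ and $\varphi\in\Sigma^*$, (2) and (1) give
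$$
\|\varphi\|^Y\|u\|_Y\le b\|\varphi\|^V\|u\|_W\le b\,\alpha(X,V)\|\varphi\|^X\|u\|_W.
$$
Taking the supremum over $\|\varphi\|^X=1$, we obtain $\alpha(Y,W)\le b\,\alpha(X,V)$. Symmetrically, $\alpha(W,Y)\le a\,\alpha(V,X)$. Multiply these two inequalities. ∎

*Remark.* If $Y$ is not closed in $X$ and the unit balls of $Y$ and $W$ are closed in $\Sigma$, then even $d(Y,W)\le ab$. Indeed, take $u_n$ with $\|u_n\|_Y=1$, $\|u_n\|_X\to0$, and $\|u_n\|_W\to s>0$. Then (2) yields $s\|\varphi\|^W\le a\|\varphi\|^Y\le abs\|\varphi\|^W$ on $\Sigma^*$, and the bipolar theorem applies.

**Proposition 2.4.** *If $X\simeq Y$, then $D\le ab\min\{a,b\}$.*

*Proof.* All four norms are equivalent norms on $\Sigma$, which we may take to be nonzero. By symmetry, it suffices to prove $D\le a^2b$. Put $A=\log a$, $B=\log b$, and $\rho=\log d$.

Index the coordinates of $\mathbb R^4$ by the symbols $X,Y,V,W$. Let $P$ and $Q$ be the closures of
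$$
\{(\log\|u\|_Z)_Z:\|u\|_X=1\}\quad\text{and}\quad\{(-\log\|\varphi\|^Z)_Z:\|\varphi\|^X=1\},
$$
respectively. Both sets are compact. By (2), each $t\in P-Q$ satisfies
$$
\max\{t_V,t_W\}\le A+\max\{t_X,t_Y\},\tag{4}
$$
$$
\max\{t_X,t_Y\}\le B+\max\{t_V,t_W\}.\tag{5}
$$
By (1), for any two of the spaces, $E$ and $F$,
$$
\max_{p\in P}(p_E-p_F)=\max_{q\in Q}(q_E-q_F)=\log\alpha(E,F).\tag{6}
$$
In particular, $\rho(E,F)=\max_{t\in P-Q}(t_E-t_F)$. Below, $Z$ stands for either $V$ or $W$.

a) For $p\in P$ and $q\in Q$, (4) and (6) give
$$
(p_Z-p_X)+(q_Y-q_Z)\le A+\max\{q_Y-q_X,\ p_Y-p_X\}\le A+\log\alpha(Y,X).
$$
Thus $\alpha(Z,X)\alpha(Y,Z)\le a\,\alpha(Y,X)$. Multiplying this by the same inequality with $X$ and $Y$ interchanged, we get
$$
\rho(Z,X)+\rho(Z,Y)\le2A+\rho(X,Y).\tag{7}
$$

b) Consider the linear function $f(t)=t_X-t_Y$. Let it attain its maxima on $P$ and $Q$ at $p^+$ and $q^+$, and its minima at $p^-$ and $q^-$. By (6), $f(p^\pm)=f(q^\pm)$. Put
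$$
\delta=p^+-q^-,\qquad\varepsilon=p^--q^+,\qquad
\lambda_Z=\delta_X-\delta_Z,\qquad\mu_Z=\varepsilon_Y-\varepsilon_Z.
$$
For any $p\in P$ and $q\in Q$, the function $f$ is nonnegative at $p-q^-$ and at $p^+-q$. Applying (4) to these two vectors and adding, we find
$$
(p-q+\delta)_Z\le2A+(p-q+\delta)_X.
$$
This gives the first of the inequalities
$$
\rho(Z,X)\le2A+\lambda_Z,\qquad\rho(Z,Y)\le2A+\mu_Z.\tag{8}
$$
The second follows by interchanging $X$ and $Y$.

c) By (5), $\min\{\lambda_V,\lambda_W\}\le B$ and $\min\{\mu_V,\mu_W\}\le B$. We may assume that $\lambda_V\le B$. If $\mu_W\le B$, then (8) completes the proof.

Otherwise $\mu_V\le B$, so both $\rho(V,X)$ and $\rho(V,Y)$ are at most $2A+B$. The function $f$ vanishes at $p^+-q^+$ and at $p^--q^-$, and the sum of these vectors is $\delta+\varepsilon$. Hence (4) gives $(\delta+\varepsilon)_V\le2A+(\delta+\varepsilon)_Y$. Therefore
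$$
2B\ge\lambda_V+\mu_V=\delta_X+\varepsilon_Y-(\delta+\varepsilon)_V
\ge\delta_X-\delta_Y-2A=\rho(X,Y)-2A.
$$
Now (7) yields $\rho(W,X)+\rho(W,Y)\le4A+2B$. So one of $X,Y$ is at $\rho$-distance at most $2A+B$ from $W$. Pair that space with $W$ and the other with $V$. ∎

Together, the three propositions give the main theorem.

**Theorem 2.5.** *Let two Banach couples $(X,Y)$ and $(V,W)$ satisfy $R(a,b)$. Then*
$$
D\le\begin{cases}
ab&\text{if $(X,Y)$ is non-embedded},\\
a^2b^2&\text{if $(X,Y)$ is properly embedded},\\
ab\min\{a,b\}&\text{if }X\simeq Y.
\end{cases}
$$

**Corollary 2.6** [9, Theorems 2.8 and 3.7]. *If $\text{R1-Int}(X,Y)=\text{R1-Int}(V,W)$, then $(X,Y)\simeq(V,W)$. If $\text{R1-Int}_1(X,Y)=\text{R1-Int}_1(V,W)$, then $(X,Y)\cong(V,W)$.*

*Proof.* The first hypothesis implies $R(a,b)$ for some $a,b$. The second implies $R(1,1)$. ∎

**Corollary 2.7.** *Let $H$ be the Hausdorff distance between $\operatorname{Int}_1(X,Y)$ and $\operatorname{Int}_1(V,W)$ with respect to $\log d$. Then*
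$$
H\le\log D\le4H.
$$

*Proof.* If $H<\log c$, then each space of either couple has distortion less than $c$ from an exact interpolation space for the other couple. Hence $L(c,c)$ holds, and $D\le c^4$.

Conversely, $L(c,c)$ implies $H\le\log c$. Indeed, for $Z\in\operatorname{Int}_1(V,W)$, the standard renorming
$$
\|u\|'=\sup\{\|Tu\|_Z:\|T\|_{L((X,Y))}\le1\}
$$
defines a member of $\operatorname{Int}_1(X,Y)$ with $\|u\|_Z\le\|u\|'\le c\|u\|_Z$. The same holds with the couples interchanged. Finally, $L(D,D)$ holds whenever $D$ is finite. ∎

## 3. The Sharpness of the Estimates

Fix $a,b\ge1$. Let $e_k$ be the unit vectors of $\mathbb K^n$, and let $\ell_1(w_1,\dots,w_n)$ have the norm $\sum w_k|u_k|$. An infinite weight means that the corresponding coordinate must vanish. The norm of an operator $T$ on this space is the maximum of $\|Te_k\|/w_k$ over the finite weights.

**Proposition 3.1.** *There are non-embedded couples satisfying $L(a,b)$ with $D=ab$.*

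*Proof.* Put
$$
\begin{aligned}
X&=\ell_1(1,1,1,\infty),&Y&=\ell_1(1/b,a,\infty,1),\\
V&=\ell_1(1/b,a,1,\infty),&W&=\ell_1(a/b,a/b,\infty,1).
\end{aligned}
$$
Then $D=d(X,V)=d(Y,W)=ab$, and the two couples have the same operators. Each such operator $T$ preserves $\Delta=\operatorname{span}\{e_1,e_2\}$. On $\Delta$, the norms of $X$ and $W$ are proportional, and those of $Y$ and $V$ are equal. Hence, with one and the same number $m$ depending on $T|_\Delta$,
$$
\|T\|_{L((X,Y))}=\max\{m,\|Te_3\|_X,\|Te_4\|_Y\},
$$
$$
\|T\|_{L((V,W))}=\max\{m,\|Te_3\|_V,\|Te_4\|_W\}.
$$
The ratios $\|u\|_V/\|u\|_X$ and $\|u\|_W/\|u\|_Y$ lie in $[1/b,a]$, so $L(a,b)$ holds. ∎

**Proposition 3.2.** *There are properly embedded couples satisfying $L(a,b)$ with $D=a^2b^2$.*

*Proof.* Put
$$
X=\ell_1(1,a,1),\quad Y=\ell_1(1,a^2b^2,\infty),\quad
V=\ell_1(1/b,a^2,1),\quad W=\ell_1(1,1,\infty).
$$
Then $D=d(Y,W)=a^2b^2$. The operators on either couple are those preserving $\Delta=\operatorname{span}\{e_1,e_2\}$. For such $T=(T_{jk})$, the norm of $T|_\Delta$ on $\ell_1(1,t)$ is
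$$
m(t)=\max\{|T_{11}|+t|T_{21}|,\ |T_{12}|/t+|T_{22}|\}.
$$
We have
$$
\|T\|_{L((X,Y))}=\max\{m(a),m(a^2b^2),\|Te_3\|_X\},
$$
$$
\|T\|_{L((V,W))}=\max\{m(a^2b),m(1),\|Te_3\|_V\}.
$$
Since $m$ is convex and $1\le a\le a^2b\le a^2b^2$,
$$
m(a^2b)\le\max\{m(a),m(a^2b^2)\},\qquad m(a)\le\max\{m(1),m(a^2b)\}.
$$
Moreover, $m(1)\le a\,m(a)$, $m(a^2b^2)\le b\,m(a^2b)$, and $\|u\|_V/\|u\|_X\in[1/b,a]$. These inequalities give $L(a,b)$. ∎

In the remaining case we obtain the norms from the Knaster–Tarski theorem [6]: an order-preserving map of a complete lattice into itself has a fixed point.

**Proposition 3.3.** *There are two couples of norms on $\mathbb K^4$ satisfying $L(a,b)$ with $D=ab\min\{a,b\}$.*

*Proof.* In this proof we identify a space with its norm. For norms $N,N'$ on $\mathbb K^4$, put
$$
(N\vee N')(u)=\max\{N(u),N'(u)\},\qquad
(N\wedge N')(u)=\inf_z\{N(z)+N'(u-z)\}.
$$
These operations, and multiplication by a positive number, are order-preserving. They take exact interpolation norms for a given couple to exact interpolation norms for that couple.

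Call $N$ *monotone* if $N(u)\le N(u')$ whenever $|u_k|\le|u'_k|$ for all $k$. Equivalently, every diagonal matrix with entries of modulus at most $1$ is a contraction. Hence the operations also preserve monotonicity. For monotone norms,
$$
(N\wedge N')(e_k)=\min\{N(e_k),N'(e_k)\},
$$
because $N(z)+N'(e_k-z)\ge|z_k|N(e_k)+|1-z_k|N'(e_k)$.

Let $\mathcal N$ be the set of quadruples $(X,Y,V,W)$ of monotone norms with the following values at $(e_1,e_2,e_3,e_4)$:
$$
\begin{aligned}
X&:\ (b,\,1,\,ab^2,\,ab),&Y&:\ (1,\,ab,\,a,\,a^2b),\\
V&:\ (1,\,1,\,1,\,1),&W&:\ (1,\,a,\,a^2b,\,a^3b).
\end{aligned}\tag{9}
$$
Order $\mathcal N$ pointwise in each component. Its least element consists of weighted $\ell_\infty$-norms and its greatest element of weighted $\ell_1$-norms. It is closed under pointwise suprema of nonempty families. Thus it is a complete lattice.

To a quadruple in $\mathcal N$ assign the four norms below. Their values at the unit vectors follow from (9). The last column defines four diagonal matrices.
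$$
\begin{array}{l|l|l}
\text{norm}&\text{values at }e_1,\dots,e_4&\text{matrix}\\ \hline
\widetilde X=(V\vee a^{-1}W)\wedge abV&(1,1,ab,ab)&M_X=\operatorname{diag}(b,1,b,1)\\
\widetilde Y=(aV\vee(ab)^{-1}W)\wedge W&(1,a,a,a^2)&M_Y=\operatorname{diag}(1,b,1,b)\\
\widetilde V=(b^{-1}X\vee(ab)^{-1}Y)\wedge Y&(1,1,a,a)&M_V=\operatorname{diag}(1,1,a^{-1},a^{-1})\\
\widetilde W=(b^{-1}X\vee Y)\wedge aX&(1,a,ab,a^2b)&M_W=\operatorname{diag}(1,1,a,a)
\end{array}
$$
In each row, multiplying the values by the diagonal entries restores (9). Consequently
$$
(X,Y,V,W)\mapsto(\widetilde X\circ M_X,\ \widetilde Y\circ M_Y,\ \widetilde V\circ M_V,\ \widetilde W\circ M_W)
$$
is an order-preserving map of $\mathcal N$ into itself. Let $(X,Y,V,W)$ be a fixed point. By monotonicity of the norms,
$$
d(X,\widetilde X)\le b,\quad d(Y,\widetilde Y)\le b,\quad
d(V,\widetilde V)\le a,\quad d(W,\widetilde W)\le a.
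$$
Since $\widetilde X,\widetilde Y\in\operatorname{Int}_1(V,W)$ and $\widetilde V,\widetilde W\in\operatorname{Int}_1(X,Y)$, condition $L(a,b)$ holds.

On the other hand, (9) gives $d(X,V)\ge ab^2$ and $d(Y,V)\ge a^2b$. Thus $D\ge ab\min\{a,b\}$, and Theorem 2.5 gives equality. ∎

We have proved the following.

**Theorem 3.4.** *For all $a,b\ge1$, each of the three bounds in Theorem 2.5 is attained by couples that satisfy $L(a,b)$ and have $\dim\Sigma\le4$.*

In particular, the constant $4$ in Corollary 2.7 is optimal: for $a=b=c$, the couples of Proposition 3.2 have $H\le\log c$ and $D=c^4$.

## 4. The Uniqueness of the Solution to Two Related Inverse Problems

Couples with the same interpolation spaces have the same algebra of operators. We now show that an abstract isomorphism of the algebras is enough, with no common ambient space given. For a single Banach space this is a theorem of M. Eidelheit [4], and we follow the classical approach through idempotents of rank one.

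**Theorem 4.1.** *Let $(X,Y)$ and $(V,W)$ be Banach couples with nonzero intersections, and let $\Phi:L((X,Y))\to L((V,W))$ be a linear multiplicative bijection. Then $\Phi$ is bounded, and $\Phi(T)=UTU^{-1}$ for an isomorphism $U:X+Y\to V+W$ such that $(UX,UY)\simeq(V,W)$. If $UX$ and $UY$ carry the norms transferred by $U$, then the bounds of Theorem 2.5 hold for these two couples with $a=\|\Phi\|$ and $b=\|\Phi^{-1}\|$.*

*Proof.* Denote the algebras by $\mathcal A$ and $\mathcal A'$, and put $\Delta'=V\cap W$ and $\Sigma'=V+W$. Choose an idempotent $e=\varphi_0\otimes u_0$ with $u_0\in\Delta$ and $\varphi_0(u_0)=1$. Then $e\mathcal A=\Sigma^*\otimes u_0$. Hence $e\mathcal Ae=\mathbb Ke$, and $e\mathcal AT=0$ implies $T=0$. The idempotent $e'=\Phi(e)$ has these last two properties in $\mathcal A'$.

If $e'$ vanished on $\Delta'$, then $e'\mathcal A'(\psi\otimes v)=0$ for all $\psi\in\Sigma'^*$ and $v\in\Delta'$, which is impossible. So $e'v_0=v_0$ for some nonzero $v_0\in\Delta'$. If $\psi(v_0)=1$, then $e'(\psi\otimes v_0)e'$ is a nonzero multiple of $e'$. Thus $e'$ has range $\mathbb Kv_0$, and $e'\mathcal A'=\Sigma'^*\otimes v_0$.

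Define a linear bijection $S:\Sigma^*\to\Sigma'^*$ by $\Phi(\varphi\otimes u_0)=S\varphi\otimes v_0$. Multiplicativity gives
$$
\Phi(T)^*=ST^*S^{-1}\qquad(T\in\mathcal A).\tag{10}
$$

Let $M$ be the span of all $u\in\Sigma$ such that $\varphi\otimes u\in\mathcal A$ for some $\varphi\ne0$. It contains $\Delta$. If $Y$ is not dense in $\Sigma$, then $X\subset M$; otherwise $X$ lies in the closure of $\Delta$. The same holds with $X$ and $Y$ interchanged, so $M$ is dense in $\Sigma$.

Given $T=\varphi\otimes u\in\mathcal A$ with $\varphi\ne0$, choose $z\in\Sigma'$ with $(S\varphi)(z)=1$ and put $u'=\Phi(T)z$. By (10),
$$
(S^{-1}\psi)(u)=\psi(u')\qquad(\psi\in\Sigma'^*).
$$
By linearity, such a vector $u'\in\Sigma'$ exists for every $u\in M$. Since $M$ is dense, $S^{-1}$ has closed graph and is therefore bounded. Its adjoint maps $M$, and hence $\Sigma$, into $\Sigma'$. Symmetrically, $S^*$ maps $\Sigma'$ into $\Sigma$. So $U=(S^{-1})^*|_\Sigma$ is an isomorphism onto $\Sigma'$, and (10) reads $\Phi(T)=UTU^{-1}$.

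The vector $Uu_0$ spans the range of $e'$, so $U\Delta=U\mathcal Au_0=\mathcal A'v_0=\Delta'$. Thus $(UX,UY)\sim(V,W)$, and both couples have the algebra $\mathcal A'$. The two complete norms that they define on $\mathcal A'$ are both stronger than the operator norm on $\Sigma'$. By the closed graph theorem they are equivalent. Hence $\Phi$ and $\Phi^{-1}$ are bounded, condition $L(\|\Phi\|,\|\Phi^{-1}\|)$ holds, and Theorem 2.5 applies. ∎

Finally, we ask when the interpolation inequality can be dispensed with altogether. Let $\text{R1-Inv}(X,Y)$ be the collection of intermediate spaces invariant under all rank one operators in $L((X,Y))$. Let $\mathfrak U(\text{R1-Inv})$ be the class of couples determined up to $\simeq$ by this collection. By [9, Theorem 2.4], this class contains the non-regular embedded couples and the couples in which $\Delta$ is dense in neither space. The next theorem settles all non-regular couples.

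**Theorem 4.2.** *A non-regular Banach couple $(X,Y)$ belongs to $\mathfrak U(\text{R1-Inv})$ if and only if $\Delta$ is dense in neither of $X,Y$ or is closed in at least one of them.*

*Proof.* The equality $\text{R1-Inv}(X,Y)=\text{R1-Inv}(V,W)$ means that $(X,Y)\sim(V,W)$ and that the two couples have the same operators of rank one. For a nonzero $\varphi\in\Sigma^*$,
$$
\{u:\varphi\otimes u\in L((X,Y))\}=
\begin{cases}X&\text{if }\varphi|_Y=0,\\ Y&\text{if }\varphi|_X=0,\\ \Delta&\text{otherwise.}\end{cases}\tag{11}
$$
We may assume that $\Delta$ is not dense in $X$, that is, $Y$ is not dense in $\Sigma$.

a) *Sufficiency.* Let $(V,W)$ have the same invariant spaces, and let $\varphi\ne0$ vanish on $Y$. Comparing (11) for the two couples, we see that $\varphi$ vanishes on one of $V,W$ and that the other coincides with $X$. Say $V\simeq X$. No such $\varphi$ vanishes on $V$, so all of them vanish on $W$. Thus $W$ lies in the closure of $Y$ in $\Sigma$. Under the stated condition, one of three cases occurs.

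(i) $\Delta$ is not dense in $Y$. The same argument shows that $Y$ coincides with $V$ or $W$. Since $Y\not\simeq X$, we get $Y\simeq W$.

(ii) $\Delta$ is dense and closed in $Y$. Then $V\simeq X\simeq\Sigma$, and so $W\simeq\Delta\simeq Y$.

(iii) $\Delta$ is closed in $X$. Then $Y$ is closed in $\Sigma$, being the kernel of the bounded map $x+y\mapsto x+\Delta$ from $\Sigma$ to $X/\Delta$. Hence $W\subset Y$. As $\Sigma=W+X$, we get $Y=W+(X\cap Y)=W$ as linear spaces.

b) *Necessity.* If the condition fails, then $\Delta$ is dense in $Y$ and closed in neither space. In particular, $X$ is a proper dense subspace of $\Sigma$. Let $\mathcal R$ be the Banach space of bounded operators $R:\Sigma\to X$ that preserve $\Delta$, with the norm $\max\{\|R\|_{\Sigma\to X},\|R\|_{\Delta\to\Delta}\}$.

Suppose that every $R\in\mathcal R$ preserves $Y$. The closed graph theorem then gives $\|R\|_{Y\to Y}\le c\|R\|_{\mathcal R}$ for some $c$. By Lemma 1.1, choose $\varphi_n$ with $\|\varphi_n\|^\Sigma=\|\varphi_n\|^Y=1$ and $\|\varphi_n\|^X\to0$. Then also $\|\varphi_n\|^\Delta\to0$. Taking $R=\varphi_n\otimes u$, we obtain $\|u\|_Y\le c\|u\|_X$ for all $u\in\Delta$. This makes $\Delta$ closed in $X$, a contradiction.

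So there is $R$ with $\|R\|_{\mathcal R}<1$ and $R(Y)\not\subset Y$. The operator $I+R$ is an automorphism of each of $\Sigma$, $X$, and $\Delta$. Put $W=(I+R)Y$, with the transferred norm. Then $(X,W)\sim(X,Y)$ and $(X,W)\not\simeq(X,Y)$. Since $\Delta$ is dense in both $Y$ and $W$, the same functionals vanish on these two spaces. No nonzero functional vanishes on $X$. By (11), the two couples have the same operators of rank one. ∎

**Concluding Remarks and Unsolved Problems.**

1. Theorem 2.5 has no analogue for triples, even a qualitative one. Let $E$ be properly and densely embedded into $F$, and consider the triples
$$
(E\oplus F\oplus F,\ F\oplus E\oplus F,\ F\oplus F\oplus E),\qquad
(F\oplus E\oplus E,\ E\oplus F\oplus E,\ E\oplus E\oplus F).
$$
They have the same sum and intersection. For either triple, the bounded operators are the operator matrices on $F^3$ whose diagonal entries preserve $E$ and whose other entries map $F$ into $E$. Hence the triples have the same interpolation spaces, although they have no member in common.

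2. The assumption on the intersections in Theorem 4.1 cannot be omitted, since $(E,E)$ and $(E,\{0\})$ have the same algebra.

3. For a regular couple, every intermediate space is invariant under the operators of rank one. Thus Theorem 4.2 reduces the description of $\mathfrak U(\text{R1-Inv})$ to the other problem of [9], that of describing the couples determined by their intermediate spaces. We do not solve that problem here.
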